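\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
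\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Aext}{A^{\mathrm{ext}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Transvections and expanding degenerate manifolds]{Transvections and
equidistribution of expanding degenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shah and Yang determined when the expanding translates of a real-analytic
submanifold of a horosphere equidistribute in the space of unimodular lattices.
We give a short proof of their criterion, and of their criterion for non-escape
of mass.

After a twist, the limit measures are invariant under a group of transvections.
This lets us apply the linearization argument directly to three kinds of
integral tensors, and the rest of the proof is linear algebra. Geometric
invariant theory, Galois cohomology, root systems and Siegel sets are not used.
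\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Margulis \cite{Mar02} raised the problem of describing large translates of a
submanifold of a homogeneous space. There are two things to decide: whether the
translates lose mass at infinity, and how the remaining mass is distributed. We
consider submanifolds of a horosphere in the space of lattices, translated by
the diagonal flow that governs the approximation of one linear form.

For a submanifold that lies in no proper affine subspace of the horosphere,
Kleinbock and Margulis \cite{KM98} showed that no mass is lost, and Shah
\cite{Sha09} proved equidistribution for analytic curves. Yang \cite{Yan20}
extended this to semisimple groups. For degenerate submanifolds, the answer
depends on the arithmetic of the affine span. Shi and Weiss \cite{SW17} found a
line over a real quadratic field whose translates remain bounded, and Kleinbock,
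de Saxc\'e, Shah and Yang \cite{KSSY} treated lines in the plane. The general
case was settled by Shah and Yang \cite{SY24}, who deduced from it a theorem on
Dirichlet non-improvability. Their later paper \cite{SY26} studies the related
question of Birkhoff genericity by means of height functions.

The purpose of this paper is to give a simpler proof of the two criteria of
\cite{SY24}, in their full generality.

\subsection{Statement of the main results}
Fix $n\geq2$. Put $G=\SL_n(\R)$, $\Gamma=\SL_n(\Z)$, $X=G/\Gamma$ and
$x_0=e\Gamma$, and write $\mu_X$ for the Haar probability measure on $X$. For
$t\in\R$ and a row vector $\xi\in\R^{n-1}$, set
\[
g_t=\diag(e^{(n-1)t},e^{-t},\dots,e^{-t}),\qquad
u(\xi)=\begin{pmatrix}1&\xi\\0&I_{n-1}\end{pmatrix}.
\]
Consider an open ball $B\subset\R^\nu$, a nonconstant real-analytic map
$\tilde\phi\colon B\to\R^{n-1}$, and an absolutely continuous probability
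measure $\lambda$ on $B$. Put $\phi=u\circ\tilde\phi$, and denote by
$g_t\lambda_\phi$ the image of $\lambda$ under $s\mapsto g_t\phi(s)x_0$. The
family $\{g_t\lambda_\phi\}_{t\geq0}$ has \emph{no escape of mass} if it is
tight. It \emph{equidistributes} if $g_t\lambda_\phi\to\mu_X$ in the
weak-$^*$ topology as $t\to\infty$.

Let $\cL_\phi$ be the affine span of $\tilde\phi(B)$, and let $d-1$ be its
dimension, so that $2\leq d\leq n$. When $d<n$, we order the coordinates so that
\[
\cL_\phi=\{(\bx,(1,\bx)A):\bx\in\R^{d-1}\},\qquad A\in M_{d,n-d}(\R).
\]

For $\kappa>0$ and $A'\in M_{m,l}(\R)$, consider the inequality
\[
\norm{A'\bq+\bp}\leq C\norm{\bq}^{-\kappa},\qquad
\bp\in\Z^m,\quad\bq\in\Z^l\setminus\{0\}.
\]
We write $A'\in\cW_\kappa(m,l)$ if it has infinitely many solutions for some
$C>0$, and $A'\in\cW'_\kappa(m,l)$ if it has a solution for each $C>0$.

\begin{thm}[Shah--Yang]\label{thm:mass}
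There is escape of mass for $\{g_t\lambda_\phi\}_{t\geq0}$ exactly when $d<n$
and $A\in\cW'_{n-1}(d,n-d)$.
\end{thm}

The second criterion involves one more matrix. Suppose that $d=2$ and $n\geq4$.
Let $a,b$ be the rows of $A$, and put $N=\binom{n-2}{2}$. To
$\bq=(q_{ij})_{1\leq i<j\leq n-2}\in\R^N$ associate the skew-symmetric matrix
$Q$ that has these entries above the diagonal. Define $\Aext\in M_{2n-3,N}(\R)$
by
\begin{equation}\label{eq:Aext}
\Aext\bq=\begin{pmatrix}Qa\tr\\ Qb\tr\\ bQa\tr\end{pmatrix}.
\end{equation}
This is the matrix that is written out entry by entry in \cite{SY24}.

\begin{thm}[Shah--Yang]\label{thm:main}
The family $\{g_t\lambda_\phi\}_{t\geq0}$ fails to equidistribute exactly when
at least one of the following conditions holds.
\begin{enumerate}
\item $d<n$ and $A\in\cW_{n-1}(d,n-d)$.
\item $n=rm$ with integers $r\geq d$ and $m\geq2$, and $\cL_\phi$ lies in an
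affine subspace of dimension $r-1$ defined over a number field $\K\subset\R$ of
degree $m$.
\item $d=2$, $n\geq4$ is even, and $\Aext\in\cW_{(n-2)/2}(2n-3,N)$.
\end{enumerate}
\end{thm}

We refer to these as conditions (1), (2) and (3) throughout.

The proof in \cite{SY24} first applies Ratner's theorem and linearization. This
gives a bounded sequence $g_{t_i}\phi(s)\gamma_iv_0$, where $v_0$ is an unknown
rational vector in some $\bigwedge^j\fsl_n$. Most of the work goes into
identifying $v_0$. It uses Kempf's instability theory when the orbit of $v_0$ is
not closed, and a classification by root systems and Galois cohomology when the
orbit is closed. The converse uses reduction theory.

We do the classification \emph{before} linearizing. At that stage we know that
the relevant rational Lie algebra contains a matrix of rank one. It follows
quickly that this matrix preserves a rational subspace, commutes with a number
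field, or preserves a rational symplectic form (Section~\ref{sec:tensors}).
Moreover, the invariant object can be chosen to be unique up to finitely many
possibilities. Finiteness is all that linearization needs
(Section~\ref{sec:lin}), so we linearize with this object itself, and no unknown
representation ever appears. The three kinds of object lead to the three
conditions by direct estimates (Section~\ref{sec:dioph}). For the converse, a
single observation covers all cases: one coordinate of $g_t\phi(s)v$ does not
depend on $s$ (Lemma~\ref{lem:converse}).

Apart from textbook facts, we use Ratner's equidistribution theorem with the
Borel density theorem, and two results of \cite{KM98}. They are stated as
Theorems~\ref{thm:Ratner} and~\ref{thm:KM}. No result of \cite{SY24} is assumed.

Several ideas are borrowed. The twist that produces unipotent invariance is due
to Shah \cite{Sha09}. Lemma~\ref{lem:lin} is a variant of the linearization
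argument of Dani and Margulis \cite{DM93}, with the covering method of
\cite{KM98}; see also \cite{EMS96,RZ16}. Lemma~\ref{lem:rankone} is classical
(compare \cite{GQS67,McL67}), and we include an elementary proof. Number fields
and symplectic forms arise in a similar way in the classification of R\"uhr,
Smilansky and Weiss \cite{RSW24}. The three representations that we use already
emerge at the end of the analysis in \cite{SY24}, and the computations of
Section~\ref{sec:dioph} have counterparts there. In particular, the reduction in
Lemma~\ref{lem:Minkowski} is attributed in \cite{SY24} to unpublished geometric
arguments of Simmons and of Breuillard, and is proved there with Pl\"ucker
relations; see also \cite{Hua22}.

\subsection{Notation}
We write $e_i$ for the standard column vectors, $e_i^*$ for the standard row
vectors, and $E_{ij}=e_ie_j^*$. Contraction of a multivector by a row vector
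$\ell$ is denoted by $\iota_\ell$. The group $G$ acts on $\fsl_n=\fsl_n(\R)$ by
conjugation. We identify $\bigwedge^2\R^n$ with the skew-symmetric matrices, on
which $g$ acts by $w\mapsto gwg\tr$. A matrix $Y$ \emph{annihilates} such a $w$
if $Yw+wY\tr=0$.

Norms are supremum norms unless stated otherwise. Lebesgue measure is denoted by
$\abs{\cdot}$. Balls in $\R^\nu$ are open and Euclidean, and $cJ$ is the ball
concentric with $J$ of $c$ times the radius. Constants implied by $\ll$ and
$\asymp$ never depend on the time $t$ or on the index $i$ of a sequence.

\section{Rational tensors attached to a transvection}\label{sec:tensors}

Let $U=\{\exp(\tau E_{12}):\tau\in\R\}$. In this section we describe the points
of $X$ whose $U$-orbit is not equidistributed.

\begin{thm}[Ratner]\label{thm:Ratner}
Let $g\in G$, and suppose that $g^{-1}E_{12}g$ lies in no proper Lie subalgebra
of $\fsl_n$ defined over $\Q$. Then for all $f\in C_c(X)$,
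\[
\lim_{\sigma\to\infty}\frac1\sigma\int_0^\sigma f(\exp(\tau E_{12})g\Gamma)\,d\tau
=\int f\,d\mu_X .
\]
\end{thm}

This standard form of the theorem is obtained as follows. By
\cite[Theorem~B]{Rat91}, the orbit is equidistributed in a closed orbit
$Lg\Gamma$ of finite invariant measure, where $L\supset U$ is a closed subgroup.
By the Borel density theorem in the form of \cite{Dan80}, the Zariski closure of
the lattice $g^{-1}Lg\cap\Gamma$ of $g^{-1}Lg$ contains the unipotent group
$g^{-1}Ug$. This closure is defined over $\Q$, so it is $G$. Hence the Lie
algebra of $g^{-1}Lg$ is a nonzero ideal of $\fsl_n$, and $L=G$.

\begin{definition}
A \emph{special pair} $(v,S)$ consists of a vector $v$ and a linear subspace $S$
in a representation $V$ of $G$, of one of the following types.
\begin{enumerate}
\item[(I)] $V=\bigwedge^k\R^n$ with $1\leq k\leq n-1$, and $v$ is the wedge
product of $k$ linearly independent integral vectors. The subspace $S$ is
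$\{w:e_1\wedge w=0\}$ or $\{w:\iota_{e_2^*}w=0\}$.
\item[(II)] $V=\fsl_n$, and $v$ is a nonzero integral matrix whose minimal
polynomial is irreducible over $\Q$. The subspace $S$ is the centralizer of
$E_{12}$.
\item[(III)] $V=\bigwedge^2\R^n$ with $n\geq4$, and $v$ is an integral
skew-symmetric matrix with $\det v\neq0$. The subspace $S$ consists of the
elements annihilated by $E_{12}$.
\end{enumerate}
We also say that $v$ is a \emph{tensor of type} I, II or III. To a special pair
we attach the Borel set
\[
Y(v,S)=\{g\Gamma\in X: g\Gamma v\cap S\text{ is finite and nonempty}\}.
\]
\end{definition}

\begin{prop}\label{prop:tensors}
If $T=g^{-1}E_{12}g$ lies in a proper Lie subalgebra $\fh\subset\fsl_n$ defined
over $\Q$, then $g\Gamma\in Y(v,S)$ for some special pair $(v,S)$.
\end{prop}

\begin{proof}
Write $T=y\xi$, with $y=g^{-1}e_1$ and $\xi=e_2^*g$.

Suppose first that $y$ lies in a proper rational subspace. Let $W$ be the
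smallest one, and let $v$ be the wedge product of a basis of $W\cap\Z^n$. For
$\gamma\in\Gamma$, the relation $e_1\wedge g\gamma v=0$ says that
$y\in\gamma W$. This is equivalent to $\gamma W=W$, and so to $\gamma v=\pm v$.
We have found a pair of type~I. If $\ker\xi$ contains a nonzero rational
subspace, we let $W$ be the largest one and argue in the same way. In this case
$\iota_{e_2^*}(g\gamma v)=0$ says that $\gamma W\subset\ker\xi$.

Every $T$-invariant subspace contains $y$ or lies in $\ker\xi$. So we may now
assume that $0$ and $\R^n$ are the only rational $T$-invariant subspaces. Put
\[
\cK=\{Z\in M_n(\Q):ZT=TZ\}.
\]
The kernel of any $Z\in\cK$ is rational and $T$-invariant, so $\cK$ is a
division algebra. Its action on the line $\R y$, the image of $T$, embeds it in
$\R$. Thus $\cK$ is a number field.

If $\cK\neq\Q$, choose a nonzero integral $v\in\cK$ of trace zero. Its minimal
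polynomial is irreducible. A conjugate $\gamma v\gamma^{-1}$ commutes with $T$
only if it is one of the finitely many roots of this polynomial in $\cK$. We
have found a pair of type~II.

Finally, let $\cK=\Q$. The rational points of $\fh$ act irreducibly on $\Q^n$
and commute only with scalars. By Wedderburn's theorem they generate the algebra
$M_n(\Q)$, so $\fh$ is irreducible on $\R^n$. By Lemma~\ref{lem:rankone},
$n\geq4$ and $\fh$ annihilates an invertible skew-symmetric matrix $v$. The
matrices annihilated by $\fh$ form a rational subspace, so we may take $v$
integral. If $T$ annihilates another rational skew-symmetric matrix $v'$, then
\[
Tv'v^{-1}=-v'T\tr v^{-1}=v'v^{-1}T,
\]
and hence $v'\in\Q v$. The only elements of the orbit $\Gamma v$ on this line
are $v$ and possibly $-v$. We have found a pair of type~III.
\end{proof}

\begin{cor}\label{cor:singular}
If $\mu\neq\mu_X$ is a $U$-invariant probability measure on $X$, then
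$\mu(Y(v,S))>0$ for some special pair $(v,S)$.
\end{cor}

\begin{proof}
There are countably many special pairs. If all the sets $Y(v,S)$ were null, the
limit in Theorem~\ref{thm:Ratner} would hold $\mu$-almost everywhere.
Integrating it against $\mu$ would give $\mu=\mu_X$.
\end{proof}

\section{Linearization for good maps}\label{sec:lin}

A continuous function $f$ is \emph{$(C,\alpha)$-good} on an open subset of
$\R^\nu$ if for every ball $J$ in that set and every $\eps>0$,
\[
\abs{\{s\in J:\abs{f(s)}<\eps\sup\nolimits_J\abs{f}\}}\leq C\eps^\alpha\abs{J}.
\]
If finitely many functions are $(C,\alpha)$-good, so is the maximum of their
absolute values.

\begin{thm}[Kleinbock--Margulis]\label{thm:KM}
\leavevmode
\begin{enumerate}
\item[(a)] Given a finite-dimensional space of real-analytic functions on a
ball, each point of the ball has a neighborhood on which all these functions are
$(C,\alpha)$-good, for some $C,\alpha>0$.
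\item[(b)] Let $J$ be a ball, $h\colon3^nJ\to G$ a continuous map, and
$0<\rho\leq1/n$. Suppose that for each tensor $w$ of type~I, the function
$\norm{h(s)w}$ is $(C,\alpha)$-good on $3^nJ$ and has supremum at least $\rho$
on $J$. Then for $0<\eps\leq\rho$,
\[
\abs{\{s\in J:\norm{h(s)v}<\eps\text{ for some }v\in\Z^n\setminus\{0\}\}}
\leq C'(\eps/\rho)^\alpha\abs{J},
\]
where $C'$ depends only on $n$, $\nu$ and $C$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Proposition~3.4]{KM98}, applied to a basis $1,f_1,\dots,f_l$
of the space with the constants adjoined. Part (b) is \cite[Theorem~5.2]{KM98}.
We shall use (a) as follows. If $\psi$ is an analytic map into $G$ and $V$ is a
representation, then the functions $s\mapsto\eta(g_t\psi(s)v)$, for $t\in\R$,
$v\in V$ and $\eta\in V^*$, all lie in the span of the matrix entries of $\psi$
on $V$. So they are locally good, with the same constants.

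\begin{lem}\label{lem:lin}
Let $(v,S)$ be a special pair in $V$, and let $J$ be a ball. Let
$h_i\colon3J\to G$ be continuous maps such that all the functions
$\eta(h_i(s)w)$, for $w\in V$ and $\eta\in V^*$, are $(C,\alpha)$-good on $3J$.
Let $\mu_i$ be the image of normalized Lebesgue measure on $J$ under
$s\mapsto h_i(s)x_0$. Suppose that $\mu_i\to\mu$ and $\mu(Y(v,S))>0$. Then there
are $v_i\in\Gamma v$ such that
\[
\limsup_{i\to\infty}\,\sup_{s\in J}\norm{h_i(s)v_i}<\infty .
\]
\end{lem}

\begin{proof}
Put $\cD=\Gamma v$. Since $\cD$ consists of integral vectors, it meets every
bounded set in a finite set. Choose $R,c>0$ such that the set
\[
Y_R=\{g\Gamma\in Y(v,S):\norm{w}<R\text{ for all }w\in g\cD\cap S\}
\]
has $\mu$-measure greater than $c$. Let $\beta_\nu$ be the multiplicity in the
Besicovitch covering theorem, and choose $\eps\in(0,1)$ with
$3^\nu\beta_\nu C\eps^\alpha<c$. Let $\pi\colon V\to V/S$ be the quotient map,
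and give $V/S$ the supremum norm in some basis. For $\delta>0$, define
\[
F(w)=\max\bigl(\eps\norm{w}/R,\ \norm{\pi w}/\delta\bigr).
\]
Let $O_\delta$ be the set of points $g\Gamma$ such that
\begin{equation}\label{eq:gap}
g\cD\text{ meets }\{F<\eps\}\text{ and does not meet }\{\eps\leq F\leq1\}.
\end{equation}
This set is open, because $\{\eps\leq F\leq1\}$ is compact. Each
$g\Gamma\in Y_R$ lies in $O_\delta$ for all small $\delta$. Indeed, the points
of $g\cD\cap S$ have $F<\eps$, while only finitely many other points of $g\cD$
have norm at most $R/\eps$, and these have $F>1$ once $\delta$ is small. By
Fatou's lemma we can fix $\delta$ so that $O=O_\delta$ has $\mu(O)>c$. Then
$\mu_i(O)>c$ for all large $i$.

Fix such an $i$. We claim that some $v_i\in\cD$ has $F(h_i(s)v_i)\leq1$ for all
$s\in J$. This gives the lemma, with the bound $R/\eps$.

Suppose not, and let $\Sigma=\{s\in J:h_i(s)x_0\in O\}$. For $s\in\Sigma$, pick
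$w\in\cD$ with $F(h_i(s)w)<\eps$. The function $f=F(h_i(\cdot)w)$ is
$(C,\alpha)$-good, and it exceeds $1$ somewhere on $J$. So the largest ball
$J_s$ centered at $s$ on which $f<1$ lies in $3J$, and $\sup_{J_s}f=1$. By
\eqref{eq:gap}, $f<\eps$ at \emph{every} point of $\Sigma\cap J_s$. Therefore
$\abs{\Sigma\cap J_s}\leq C\eps^\alpha\abs{J_s}$. Covering $\Sigma$ by a
subfamily of the $J_s$ of multiplicity at most $\beta_\nu$, we get
\[
\abs{\Sigma}\leq C\eps^\alpha\beta_\nu\abs{3J}<c\abs{J}.
\]
This contradicts $\mu_i(O)>c$.
\end{proof}

\section{Trapped tensors and the Diophantine and arithmetic conditions}
\label{sec:dioph}

Fix a ball $J_0$ with closure in $B$ and $\lambda(J_0)>0$. For a vector $v$ in a
representation of $G$, put
\[
\norm{v}_t=\sup_{s\in J_0}\norm{g_t\phi(s)v}.
\]
The maps $s\mapsto g_t\phi(s)v$ lie in a fixed finite-dimensional space of
analytic maps on $B$. Hence replacing $J_0$ by another ball with closure in $B$
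changes $\norm{v}_t$ by a bounded factor, uniformly in $t$ and $v$.

\begin{definition}
A set $\cD$ of nonzero vectors is \emph{trapped} if $\norm{v_i}_{t_i}$ is
bounded for some $t_i\to\infty$ and $v_i\in\cD$.
\end{definition}

\begin{prop}\label{prop:trapped}
\leavevmode
\begin{enumerate}
\item[(a)] If $v$ is a tensor of type I, II or III and $\Gamma v$ is trapped,
then condition (1), (2) or (3), respectively, holds.
\item[(b)] If one of the conditions (1), (2), (3) holds, then $n\geq3$, and the
set of nonzero integral vectors is trapped in one of $\R^n$, $\fsl_n$,
$\bigwedge^2\R^n$.
\end{enumerate}
\end{prop}

We begin with a reformulation of the Diophantine classes. A matrix $A'$ belongs
to $\cW_\kappa(m,l)$ if and only if there are nonzero integral vectors
$v_i=(\bp_i,\bq_i)$ such that
\begin{equation}\label{eq:W}
\norm{A'\bq_i+\bp_i}\to0\quad\text{and}\quad
\norm{A'\bq_i+\bp_i}\,\norm{v_i}^\kappa\ll1,
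\end{equation}
and one can then arrange that $\norm{v_i}\to\infty$. Indeed, the first relation
gives $\bq_i\neq0$ and $\norm{v_i}\asymp\norm{\bq_i}$ for large $i$. If the
$v_i$ take only finitely many values, then one of them solves $A'\bq+\bp=0$, and
we use its multiples. Likewise, $A'\in\cW'_\kappa(m,l)$ if and only if the
product in \eqref{eq:W} can be made to tend to $0$. In particular,
$\cW'_\kappa(m,l)\subset\cW_\kappa(m,l)$.

\subsection{Exterior powers}
Let $M=(I_d\ \ A)$ if $d<n$, and $M=I_n$ if $d=n$. Let
$\ell_s=(1,\tilde\phi(s))$ be the first row of $\phi(s)$. By analyticity, the
vectors $\ell_s$ with $s\in J_0$ span the row space of $M$. For
$w\in\bigwedge^k\R^n$, let $\norm{Mw}$ be the maximum of $\norm{\iota_\ell w}$
over the rows $\ell$ of $M$. For $k=1$ and $k=2$, this is the norm of the matrix
product $Mw$.

\begin{lem}\label{lem:norm}
For $1\leq k\leq n-1$, $w\in\bigwedge^k\R^n$ and $t\geq0$,
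\[
\norm{w}_t\asymp e^{(n-k)t}\norm{Mw}+e^{-kt}\norm{w}.
\]
\end{lem}

\begin{proof}
Write $\phi(s)w=w'+w''$, where $w'$ collects the terms that involve $e_1$. Then
$g_t\phi(s)w=e^{(n-k)t}w'+e^{-kt}w''$, and its norm is comparable to
$e^{(n-k)t}\norm{w'}+e^{-kt}\norm{\phi(s)w}$. Also
$\norm{w'}=\norm{\iota_{e_1^*}(\phi(s)w)}=\norm{\phi(s)\iota_{\ell_s}w}$. It
remains to note that $\phi^{\pm1}$ is bounded on $J_0$ and that
$\sup_{s\in J_0}\norm{\iota_{\ell_s}w}\asymp\norm{Mw}$.
\end{proof}

\begin{lem}\label{lem:Minkowski}
Let $w\in\bigwedge^k\R^n$ be of type I, let $t\geq0$, and put $c=\norm{w}_t$.
There is a nonzero $v\in\Z^n$ with
\[
\norm{Mv}\ll ce^{-t}\quad\text{and}\quad\norm{Mv}\,\norm{v}^{n-1}\ll c^{n/k}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:norm}, $\norm{w}\ll ce^{kt}$ and
$\norm{Mw}\ll ce^{-(n-k)t}$. Let $W$ be the subspace represented by $w$.
Minkowski's theorem gives a nonzero $v\in W\cap\Z^n$ with
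$\norm{v}^k\ll\norm{w}$. In Euclidean norms we have
$\norm{\iota_\ell w}=\norm{w}\,\norm{\ell|_W}$, as one sees in an orthonormal
basis of $W$. Hence
\[
\norm{Mv}\ll\norm{v}\,\frac{\norm{Mw}}{\norm{w}}\ll ce^{-(n-k)t}\norm{v}^{1-k}.
\]
The first bound follows from $\norm{v}\geq1$, and the second from
$\norm{v}\ll c^{1/k}e^t$.
\end{proof}

Next we explain the role of $\Aext$. Let $d=2$ and $n\geq4$, and write a
skew-symmetric matrix as
\[
w=\begin{pmatrix}c\,\Omega&P\\-P\tr&Q\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Put $P'=P+AQ$. Since $AQA\tr=-(bQa\tr)\Omega$, we have
\[
Mw=\bigl(\,(c+bQa\tr)\Omega-A(P')\tr,\ \ P'\,\bigr),\qquad (P')\tr=P\tr-QA\tr.
\]
Let $\bq$ list the entries of $Q$ above the diagonal, and let $\bp$ list the two
columns of $-P\tr$ followed by $c$. Then $w\mapsto(\bp,\bq)$ is a bijection on
integral points, and \eqref{eq:Aext} gives
\begin{equation}\label{eq:ext}
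\norm{Mw}\asymp\norm{\Aext\bq+\bp}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:trapped}(a)}
Let $t_i\to\infty$ and $v_i\in\Gamma v$, with $\norm{v_i}_{t_i}$ bounded.

\emph{Type I.} Lemma~\ref{lem:Minkowski} gives nonzero $v_i'\in\Z^n$ with
$\norm{Mv_i'}\to0$ and $\norm{Mv_i'}\,\norm{v_i'}^{n-1}\ll1$. The first relation
rules out $d=n$. Since $M(\bp,\bq)=A\bq+\bp$, condition~(1) follows from
\eqref{eq:W}.

\emph{Type II.} Write $Z_i=v_i$. Conjugation by $g_t$ multiplies the entries
$(1,j)$ with $j\geq2$ by $e^{nt}$, and it does not change the lower right
$(n-1)\times(n-1)$ block. Apply this to $\phi(s)Z_i\phi(s)^{-1}$. As $\phi(s)$
maps $\ker\ell_s$ onto the span of $e_2,\dots,e_n$, we obtain
\[
\norm{Z_iy}\ll\norm{y}\quad\text{and}\quad
\abs{\ell_sZ_iy}\ll e^{-nt_i}\norm{y}\qquad(s\in J_0,\ y\in\ker\ell_s).
\]
Since $\phi$ is nonconstant, two of the hyperplanes $\ker\ell_s$ are distinct,
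and together they span $\R^n$. So the integral matrices $Z_i$ are bounded, and
we may assume that they all equal one matrix $Z$. The second estimate now shows
that $\ell_sZ=\theta(s)\ell_s$ for a real number $\theta(s)$. This eigenvalue is
continuous in $s\in J_0$, so it is a constant $\theta$.

The minimal polynomial of $Z$ is irreducible. Its degree $m$ is at least $2$,
because $Z$ is nonzero and has trace zero. Thus $Z$ has $m$ distinct
eigenvalues, each with an eigenspace of dimension $r=n/m$. The space
$\{\ell:\ell Z=\theta\ell\}$ is defined over $\K=\Q(\theta)\subset\R$ and
contains the rows of $M$, so $r\geq d$. Its intersection with the hyperplane
$\{\ell:\ell e_1=1\}$ is the affine subspace required in condition~(2).

\emph{Type III.} Here $n\geq4$ is even. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:III}
\norm{Mv_i}\ll e^{-(n-2)t_i}\quad\text{and}\quad\norm{v_i}\ll e^{2t_i}.
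\end{equation}
Complete $M$ to a unipotent matrix $\widehat M$ by adding the rows
$e_{d+1}^*,\dots,e_n^*$. Bounding the rows of $\widehat Mv_i$ by \eqref{eq:III},
we get
\[
1\leq\abs{\det v_i}=\abs{\det(\widehat Mv_i)}
\ll e^{-d(n-2)t_i+2(n-d)t_i}=e^{(2-d)nt_i}.
\]
Hence $d=2$. Now \eqref{eq:III}, \eqref{eq:ext} and \eqref{eq:W} give
condition~(3).\qed

\subsection{Proof of Proposition \ref{prop:trapped}(b)}
Each of the conditions forces $n\geq3$.

Under condition (1), take $v_i\in\Z^n$ as in \eqref{eq:W} with
$\norm{v_i}\to\infty$, and set $e^{t_i}=\norm{v_i}$. Under condition (3), use
\eqref{eq:ext} to get $v_i\in\bigwedge^2\Z^n$ in the same way, and set
$e^{2t_i}=\norm{v_i}$. In both cases $\norm{v_i}_{t_i}$ is bounded, by
Lemma~\ref{lem:norm}.

Under condition (2), there is a matrix $L\in M_{r,n}(\K)$ whose real row space
contains every $\ell_s$. It defines a $\Q$-linear map $\Q^n\to\K^r$ between
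spaces of the same dimension. If this map kills a nonzero $v\in\Z^n$, then
$Mv=0$, and so $\norm{v}_t\to0$. Otherwise it is an isomorphism. Choose a
nonzero $\theta\in\K$ of trace zero. Multiplication by $\theta$ on $\K^r$
corresponds to a nonzero rational matrix $Z$ of trace zero with $LZ=\theta L$.
After scaling $\theta$, we may assume that $Z$ is integral. We have
$\ell_sZ=\theta\ell_s$, so the first row of $\phi(s)Z\phi(s)^{-1}$ is
$\theta e_1^*$. Conjugation by $g_t$ therefore expands none of its entries, and
$\norm{Z}_t$ is bounded for $t\geq0$.\qed

\section{The criteria for non-escape of mass and equidistribution}

\subsection{Non-escape of mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Suppose that $d<n$ and $A\in\cW'_{n-1}(d,n-d)$. There are nonzero $v_i\in\Z^n$
and $\eps_i\in(0,1)$ with $\eps_i\to0$ and
$\norm{Mv_i}\,\norm{v_i}^{n-1}\leq\eps_i^n$. Put $e^{t_i}=\norm{v_i}/\eps_i$.
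Then $\norm{v_i}_{t_i}\ll\eps_i$ by Lemma~\ref{lem:norm}. By Mahler's criterion,
the sets $g_{t_i}\phi(J_0)x_0$ eventually miss any given compact set. Since
$\lambda(J_0)>0$, mass escapes.

Suppose instead that $d=n$ or $A\notin\cW'_{n-1}(d,n-d)$. By
Lemma~\ref{lem:Minkowski}, $\norm{w}_t$ is bounded away from zero as $w$ ranges
over the tensors of type~I and $t$ over $[0,\infty)$. Hence each point of $B$ is
the center of a ball $J$ on which Theorem~\ref{thm:KM}(b) applies to
$h=g_t\phi$, with constants independent of $t\geq0$. By Mahler's criterion, for
every $\eps>0$ there is a compact set $K\subset X$ such that
\[
\abs{\{s\in J:g_t\phi(s)x_0\notin K\}}<\eps\qquad\text{for all }t\geq0.
\]
Finitely many of these balls carry all but an arbitrarily small part of
$\lambda$. As $\lambda$ is absolutely continuous, the family is tight.
\end{proof}

\subsection{Equidistribution of twisted translates}
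Let $s_0\in B$ be a point with $D\tilde\phi(s_0)\neq0$. Choose a direction
$z\in\R^\nu$ such that $\tilde\phi'(s):=D\tilde\phi(s)z$ is nonzero at $s_0$,
and positive there if $n=2$. Near $s_0$ there is an analytic map $\zeta$ into
the centralizer of $\{g_t\}$ in $G$ such that
\begin{equation}\label{eq:twist}
\zeta(s)\,u(\tau\tilde\phi'(s))\,\zeta(s)^{-1}=\exp(\tau E_{12})\qquad(\tau\in\R).
\end{equation}
For $n\geq3$, take $\zeta=\diag(1,\tilde\zeta)$, where
$\tilde\zeta(s)\in\SL_{n-1}(\R)$ is analytic and has first row $\tilde\phi'(s)$.
For $n=2$, take $\zeta=\diag((\tilde\phi')^{-1/2},(\tilde\phi')^{1/2})$. Put
$\psi=\zeta\phi$. For a small ball $J$ centered at $s_0$, let $\mu_t^J$ be the
image of normalized Lebesgue measure on $J$ under $s\mapsto g_t\psi(s)x_0$.

\begin{prop}\label{prop:twisted}
If none of the conditions (1), (2), (3) holds, then $\mu_t^J\to\mu_X$ as
$t\to\infty$, for every sufficiently small $J$.
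\end{prop}

\begin{proof}
Take $J$ so small that $\psi$ is defined near the closure of $3J$, and that the
goodness hypothesis of Lemma~\ref{lem:lin} holds for the maps $g_t\psi$ in
$\fsl_n$ and in every $\bigwedge^k\R^n$. This is possible by
Theorem~\ref{thm:KM}(a). Since condition (1) fails, Theorem~\ref{thm:mass}
applies to normalized Lebesgue measure on $J$ and gives tightness. As $\zeta$ is
bounded on $J$ and commutes with $g_t$, the family $\{\mu_t^J\}_{t\geq0}$ is
also tight. Let $\mu$ be its limit along a sequence $t_i\to\infty$.

Fix $\tau\in\R$, and put $s'=s+e^{-nt}\tau z$. Then
\[
g_t\psi(s')=\Bigl[\zeta(s')\,u\bigl(e^{nt}(\tilde\phi(s')-\tilde\phi(s))\bigr)\,
\zeta(s)^{-1}\Bigr]\,g_t\psi(s).
\]
By \eqref{eq:twist}, the bracket tends to $\exp(\tau E_{12})$ as $t\to\infty$,
uniformly in $s\in J$. The shift $s\mapsto s'$ changes the average of a bounded
function over $J$ by $o(1)$. Since the functions in $C_c(X)$ are uniformly
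continuous, $\mu$ is $U$-invariant.

Suppose that $\mu\neq\mu_X$. By Corollary~\ref{cor:singular}, $\mu(Y(v,S))>0$
for some special pair. We apply Lemma~\ref{lem:lin} with
$h_i=g_{t_i}\psi=\zeta g_{t_i}\phi$. Since $\zeta^{-1}$ is bounded on $J$, we
find that $\Gamma v$ is trapped. By Proposition~\ref{prop:trapped}(a), one of
the three conditions holds, which is a contradiction.
\end{proof}

\subsection{Trapped vectors prevent equidistribution}

\begin{lem}\label{lem:converse}
Let $n\geq3$, and let $V$ be $\R^n$, $\fsl_n$ or $\bigwedge^2\R^n$. If the set
$\cD$ of nonzero integral vectors of $V$ is trapped, then
$\{g_t\lambda_\phi\}_{t\geq0}$ does not equidistribute.
\end{lem}

\begin{proof}
In the three cases, let $\eta\in V^*$ be the $n$th coordinate, the $(n,1)$ entry
and the $(n-1,n)$ entry, respectively. The form $\eta$ is invariant under every
$u(\xi)$, and $g_t$ multiplies it by a scalar. So $\eta(g_t\phi(s)v)$ does not
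depend on $s$.

Let $t_i\to\infty$ and $v_i\in\cD$ satisfy $\norm{v_i}_{t_i}\leq R$. Along a
subsequence, the numbers $\eta(g_{t_i}\phi(s)v_i)$ converge to some $c\in\R$.
For $\delta\geq0$, put
\[
K_\delta=\{g\Gamma:\norm{gv}\leq R\text{ and }\abs{\eta(gv)-c}\leq\delta
\text{ for some }v\in\cD\}.
\]
Since $\cD$ has finitely many points in each bounded set, the sets $K_\delta$
are closed, and they decrease to $K_0$ as $\delta\to0$. For $\delta>0$ and large
$i$, we have $g_{t_i}\lambda_\phi(K_\delta)\geq\lambda(J_0)$. Equidistribution
would give $\mu_X(K_\delta)\geq\lambda(J_0)$ for all $\delta>0$, and hence
$\mu_X(K_0)>0$.

On the other hand, $V$ is irreducible and nontrivial. So for each $v\neq0$, the
vectors $gv-g'v$ with $g,g'\in G$ span $V$. The analytic function
$g\mapsto\eta(gv)$ is therefore nonconstant, and its level sets have Haar
measure zero. As $\cD$ is countable, $\mu_X(K_0)=0$.
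\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If one of the three conditions holds, then equidistribution fails, by
Proposition~\ref{prop:trapped}(b) and Lemma~\ref{lem:converse}.

Suppose that none of them holds. It remains to remove the twist from
Proposition~\ref{prop:twisted}. Fix $f\in C_c(X)$, and let $F$ be a weak-$^*$
limit in $L^\infty(B)$ of the functions $s\mapsto f(g_t\phi(s)x_0)$, along a
sequence of times tending to infinity. Almost every $s_0\in B$ has
$D\tilde\phi(s_0)\neq0$. For such a point, and for $s$ in a ball $J$ centered at
it,
\[
f(g_t\phi(s)x_0)=f\bigl(\zeta(s)^{-1}g_t\psi(s)x_0\bigr)
=f\bigl(\zeta(s_0)^{-1}g_t\psi(s)x_0\bigr)+o(1),
\]
where the error tends to zero with the radius of $J$, uniformly in $t$.
Proposition~\ref{prop:twisted} and the invariance of $\mu_X$ now give
\[
\frac1{\abs{J}}\int_JF(s)\,ds=\int f\,d\mu_X+o(1).
\]
By the Lebesgue differentiation theorem, $F=\int f\,d\mu_X$ almost everywhere.
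So this constant is the only limit point, and the functions
$f(g_t\phi(\cdot)x_0)$ converge to it in the weak-$^*$ topology of
$L^\infty(B)$. Pairing with the density of $\lambda$, we conclude that
$g_t\lambda_\phi\to\mu_X$.\qed

\appendix
\section{Lie algebras containing a matrix of rank one}

\begin{lem}\label{lem:rankone}
Let $\fh$ be a proper Lie subalgebra of $\fsl_n$ that is irreducible on $\R^n$
and contains a matrix of rank one. Then $n\geq4$, and $\fh$ annihilates an
invertible skew-symmetric matrix.
\end{lem}

\begin{proof}
Write the matrix of rank one as $T=y\xi$. Its trace $\xi y$ is zero. Let $H$ be
the connected Lie group with Lie algebra $\fh$. By irreducibility, neither of
the analytic functions $\xi hy$ and $\xi h^{-1}y$ vanishes identically on $H$.
Choose $h\in H$ at which both are nonzero. Take the basis formed by $y$, $hy$
and a basis of $\ker\xi\cap\ker(\xi h^{-1})$. In this basis, $T$ and $hTh^{-1}$
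are nonzero multiples of $E_{12}$ and $E_{21}$. So we may assume that $\fh$
contains the copy of $\fsl_2$ in the upper left corner. In particular, $n\geq3$.

Let $V_1$ be the span of $e_1,e_2$, let $V_2$ be the span of $e_3,\dots,e_n$,
and let $V_2^*$ be the span of $e_3^*,\dots,e_n^*$. For
$(q,\eta)\in V_2\oplus V_2^*$, put
\[
X_+(q,\eta)=e_1\eta+qe_2^*,\qquad X_-(q,\eta)=e_2\eta-qe_1^*.
\]
These matrices form the eigenspaces of $\operatorname{ad}(E_{11}-E_{22})$ with
eigenvalues $1$ and $-1$. They satisfy $[E_{21},X_+]=X_-$ and
$[E_{12},X_-]=X_+$. Decomposing $\fh$ into eigenspaces, we get
\[
\fh=\fsl_2\oplus X_+(\cM)\oplus X_-(\cM)\oplus\fz .
\]
Here $\cM$ is a subspace of $V_2\oplus V_2^*$, and $\fz$ consists of the
$Y\in\fh$ that preserve $V_2$ and act on $V_1$ by a scalar $c_Y$. For $Y\in\fz$,
put $Y_0=Y-c_YI_n$. Then $[Y,X_+(q,\eta)]=X_+(Y_0q,-\eta Y_0)$, so
\begin{equation}\label{eq:z}
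\cM\text{ is invariant under }(q,\eta)\mapsto(Y_0q,-\eta Y_0).
\end{equation}
It follows that the sum of $V_1$ and the projection of $\cM$ to $V_2$ is
$\fh$-invariant. By irreducibility, $\cM$ projects onto $V_2$. The same argument
for row vectors shows that $\cM$ projects onto $V_2^*$.

For $(q,\eta)\in\cM$, the bracket
\[
Y=[X_+(q,\eta),X_-(q,\eta)]=2q\eta-(\eta q)(E_{11}+E_{22})
\]
belongs to $\fz$. Suppose that $\eta q\neq0$. The eigenvalues of $Y_0$ on $V_2$
are among $\eta q$ and $3\eta q$, so the operator in \eqref{eq:z} has disjoint
spectra on $V_2$ and on $V_2^*$. Hence $\cM$ is the sum of its two projections,
that is, $\cM=V_2\oplus V_2^*$. But then $\fh$ contains $E_{1j}$ and $E_{j1}$
for all $j\geq2$, and these generate $\fsl_n$. This is a contradiction.

Thus $\eta q=0$ on $\cM$. By polarization, $\eta q'+\eta'q=0$ for any two
elements $(q,\eta)$ and $(q',\eta')$ of $\cM$. As both projections are onto,
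$\cM$ meets $V_2$ and $V_2^*$ trivially. So $\cM$ is a graph $q=\sigma\eta\tr$,
where $\sigma$ is skew-symmetric and invertible on $V_2$. In particular, $n-2$
is even, and $n\geq4$. Extend $\sigma$ by zero on $V_1$, and put
\[
w=E_{12}-E_{21}+\sigma .
\]
A matrix $Y$ annihilates $w$ exactly when $Yw$ is symmetric. This holds for
$Y\in\fsl_2$. It holds on $X_+(\cM)$, since
$X_+(q,\eta)w=-e_1q\tr-qe_1\tr$ there, and hence it holds on
$X_-(\cM)=[E_{21},X_+(\cM)]$. Finally, let $Y\in\fz$. By \eqref{eq:z},
$Y_0\sigma+\sigma Y_0\tr=0$, so $Y_0$ annihilates $w$. Then
$Y_0=-wY_0\tr w^{-1}$ has trace zero. Since $Y$ also has trace zero, $c_Y=0$,
and $Y=Y_0$ annihilates $w$.
\end{proof}

\end{document}
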